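\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}

\title{\LARGE \bf Optimal Reliability of the Gaussian Channel with Feedback Corrupted by Uniform Quantization or Bounded Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the additive white Gaussian noise channel, under expected power constraints, with feedback that is either uniformly quantized or corrupted by arbitrary bounded noise. Martins and Weissman showed that the probability of error can decay doubly exponentially at rates below a certain value. We find the exact threshold for such decay. Above the threshold, no code does better than a single exponential. Below it, the optimal probability of error is the reciprocal of a tower of exponentials whose height is linear in the block length, and we determine the optimal trade-off between rate and height. With bounded noise and symbol-by-symbol encoding in the backward link, the threshold is always positive and always below capacity, and we find the gap at high signal-to-noise ratio (SNR), including its constant. If the backward encoder has memory, then the threshold equals capacity from an explicit finite SNR onwards. We also disprove a conjecture of Mirghaderi, Goldsmith and Weissman on rate-limited feedback.
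\end{abstract}

\section{Introduction}

Feedback leaves the capacity of a memoryless channel unchanged \cite{Shannon}, but on the Gaussian channel it changes the way in which the probability of error vanishes. With perfect feedback, the Schalkwijk-Kailath scheme \cite{SK} gives doubly exponential decay at every rate below capacity. The best possible decay is a tower of exponentials of linear height, as Gallager and Nakibo\u{g}lu \cite{GN} showed, building on \cite{Kramer,Zig}. Gaussian noise in the backward link, however weak, brings the decay back to a single exponential \cite{KLW}.

Martins and Weissman \cite{MW} found that doubly exponential decay survives uniform quantization and bounded noise. To state their main result, let $\sigma_W^2$ be the variance of the forward noise, $\bar\sigma_S$ the bound on the backward noise, and $P_X^2$, $P_Q^2$ the forward and backward powers. Set
\[
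P=P_X^2/\sigma_W^2,\qquad B=P_Q^2/(2\bar\sigma_S)^2,\qquad C(P)=\tfrac12\ln(1+P).
\]
By \cite[Theorem 5.1]{MW}, a symbol-by-symbol backward encoder gives doubly exponential decay at all rates below the solution $\varrho$ of
\begin{equation}\label{eq:MW}
\sqrt{e^{2\varrho}-1}+\Gamma\,(1+e^{\varrho})=\sqrt P,\qquad \Gamma=\frac{\sqrt P+1}{2\sqrt B-1}.
\end{equation}
This rate is positive only if $\sqrt B>3/2+1/\sqrt P$, and its gap to capacity is of order $B^{-1/2}$. No converse is given in \cite{MW}. It is natural to ask which rates allow such decay, whether capacity can be reached at a finite $B$, and how fast the decay can be.

We answer these questions for three backward links. Each has a threshold rate, above which the decay is at best exponential and below which it is a tower of linear height. We determine the threshold and, to first order, the height.
\begin{itemize}
\item Uniform quantization (Theorem \ref{th:q}): the threshold is the capacity of the quantized channel.
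\item Bounded noise with symbol-by-symbol encoding, the setting of (\ref{eq:MW}) (Theorems \ref{th:s} and \ref{th:gap}): the threshold is
\[
\sup\{I(X;f(X+W)): E[X^2]\le P,\ E[f(X+W)^2]\le B\},
\]
where $W$ is standard Gaussian and distinct values of $f$ differ by at least one. It lies strictly between $0$ and $C(P)$ for every $B>0$, and its gap to $C(P)$ is $(1+o(1))P/(24B)$ as $B\to\infty$.
\item Bounded noise with an encoder that has memory (Theorem \ref{th:m}): the threshold is $\min\{C(P),H_{\mathbb Z}(B)\}$, where $H_{\mathbb Z}(B)$ is the largest entropy of an integer random variable with second moment at most $B$.
\end{itemize}
For example, at $P=4$ the capacity is $0.805$ nats. At $B=4$ we have $\varrho=0$, while the symbol-by-symbol threshold exceeds $0.737$. With memory, $B=0.3$ already gives the full capacity. For white forward noise that is not Gaussian, we give a linear scheme with randomized rounding whose rate exceeds $\varrho$.

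The closest later work is by Mirghaderi, Goldsmith and Weissman \cite{MGW}, on noiseless feedback of limited rate $R_{FB}$. At data rate $R<C(P)$, they prove that the decay is at best exponential if $R_{FB}<R$, and that $L$-fold exponential decay is achievable if $R_{FB}\ge(L-1)R$. Combined with a zero-error backward code, their scheme gives doubly exponential decay below the threshold of our third link; for that link our contributions are the height and the converse. They conjecture that the $L$th order exponent is finite when $R_{FB}<LR$. Theorem \ref{th:rl} disproves this. A similar threshold occurs when only a fraction of the outputs is fed back \cite{AGH}. The schemes of \cite{BS} treat Gaussian backward noise, where the decay is exponential.

Section \ref{sec:pre} sets up the model and the tools for the converses, and Section \ref{sec:corr} describes a correction scheme shared by the three links. Sections \ref{sec:q} and \ref{sec:b} contain the results for quantization and for bounded noise. Section \ref{sec:con} concludes.

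\textbf{Notation:}
\begin{itemize}
\item Logarithms are natural, and $X^t=(X_1,\dots,X_t)$.
\item $\tow_0(x)=x$ and $\tow_{j+1}(x)=e^{\tow_j(x)}$.
\item $\gamma$ is the standard Gaussian law, $\varphi$ is its density, and $W\sim\gamma$ is independent of the input it is added to.
\item A set of reals is \emph{separated} if distinct elements differ by at least $1$.
\item The letter $c$ denotes positive constants that depend neither on the block length $n$ nor, in converses, on the code.
\end{itemize}

\section{Preliminary Results and Definitions}\label{sec:pre}

We scale the signals so that $\sigma_W=1$ and $\bar\sigma_S=1/2$. At rate $R>0$, the message $M$ is uniform on $\{0,\dots,N-1\}$ with $N=\lceil e^{nR}\rceil$. The forward channel is $Y_t=X_t+W_t$ for $1\le t\le n$, where the $W_t$ are independent standard Gaussian variables, independent of $M$. The input $X_t$ is a function of $M$ and of the past feedback $U^{t-1}$. The decoder estimates $M$ from $Y^n$.

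\begin{definition}
We consider the following backward links.
\begin{itemize}
\item[(q)] $U_t=\Phi_b(Y_t)$, where $\Phi_b(y)=2b\lfloor (y+b)/2b\rfloor$ and $b>0$ is given.
\item[(s)] $U_t=Q_t+S_t$ with $Q_t=f(Y_t)$. The measurable map $f$ is part of the code and may depend on $n$.
\item[(m)] $U_t=Q_t+S_t$ with $Q_t=f_t(Y^t)$.
\end{itemize}
A backward noise is \emph{admissible} if $|S_t|\le1/2$ and $S_t$ is a function of $(M,Y^t,U^{t-1})$ and of randomness independent of $(M,W^n)$. Under every admissible noise, a code must satisfy $\sum_tE[X_t^2]\le nP$ and, on links (s) and (m), $\sum_tE[Q_t^2]\le nB$. We write $p_n(R)$ for the infimum over codes of the supremum over admissible noises of the probability of error.
\end{definition}

As in \cite{MW}, only the amplitude of $S_t$ is restricted. Our schemes meet their guarantees for each message separately, so they also serve nonuniform messages.

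\begin{definition}\label{def:profile}
A function $\cR$ on $(0,1]$ is the \emph{profile} of a link if $\cR(\nu)/\nu$ is nonincreasing and the following statements hold for every $\nu\in(0,1]$.
\begin{itemize}
\item[(i)] If $R<\cR(\nu)$, then for some $\tau>1-\nu$ and all large $n$,
\[p_n(R)\le 1/\tow_{\lceil\tau n\rceil}(n).\]
\item[(ii)] If $R>\cR(\nu)$, then for some $c$ and all large $n$,
\[p_n(R)\ge 1/\tow_{\lfloor(1-\nu)n\rfloor+1}(cn).\]
\end{itemize}
\end{definition}

The case $\nu=1$ says that $\cR(1)$ is the threshold: below it the decay is a tower of linear height, and above it $p_n(R)\ge e^{-cn}$. For $0<\tau<1$, the number $\cR(1-\tau)$ is the supremum of the rates that allow a tower of height $\tau n$.

We use five standard facts.
\begin{itemize}
\item[(F1)] For any event $\mathcal E$, data processing gives $\PP_0(\mathcal E)\ln(1/\PP_1(\mathcal E))\le D(\PP_0\|\PP_1)+\ln2$.
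\item[(F2)] (Fano) If $I(M;Z)\le n(R-\epsilon)$ and $n$ is large, then every randomized estimate of $M$ from $Z$ errs with probability at least $\epsilon/(2R)$.
\item[(F3)] If $K_t$ is the output of a fixed memoryless channel with input $Y_t$, then $I(M;K^k)\le\sum_{t\le k}I(X_t;K_t)\le kI(X;K)$, where $X$ has the average of the laws of $X_1,\dots,X_k$. This holds for any feedback, because $(M,K^{t-1})\to X_t\to K_t$ is a Markov chain.
\item[(F4)] If $K$ has separated range, then $H(K)\le\frac12\ln\big(2\pi e(E[K^2]+\frac1{12})\big)$. To see this, add independent noise uniform on $[-\frac12,\frac12]$.
\item[(F5)] \cite[Theorem 10.2]{CK} Given a memoryless channel with finite alphabets, an input law, and a rate below the resulting mutual information, there are constant composition codes of that rate whose type tends to the input law and whose maximal probability of error decays exponentially.
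\end{itemize}
Mutual information is lower semicontinuous under weak convergence. Hence, at an arbitrarily small loss of rate, (F5) applies to our channels with a finitely supported input of strictly smaller power and with the outputs merged into finitely many classes.

For a given code and noise, let $\pi_t$ be the least probability of error of an estimate of $M$ from $Y^t$. The next lemma shows that each channel use adds at most one level to the tower. For perfect feedback this principle is the converse of \cite{GN}.

\begin{lemma}\label{lem:reduce}
Suppose that $\cR(\nu)/\nu$ is nonincreasing and that the following statements hold for all large $n$.
\begin{itemize}
\item[(a)] If $\nu<1$ and $R<\cR(\nu)$, then $p_n(R)\le1/\tow_{n-\lfloor\nu n\rfloor-L}(n)$ for some constant $L$.
\item[(b)] If $\nu\le1$, $R>\cR(\nu)$ and $k=\lceil\nu n\rceil$, then every code has an admissible noise under which $\pi_k\ge e^{-cn}$.
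\end{itemize}
Then $\cR$ is the profile of the link.
\end{lemma}

\textbf{Proof:} Let $R<\cR(\nu)$. Since $\cR(\nu')\ge(\nu'/\nu)\cR(\nu)$ for $\nu'<\nu$, there is $\nu'<\nu$ with $R<\cR(\nu')$. By (a), any $\tau\in(1-\nu,1-\nu')$ satisfies (i).

For (ii), fix a code and the noise given by (b). Let $\PP_0$ be the law of $(M,Y^t,W_{t+1})$ and $\PP_1$ the law of $(M,Y^t,Y_{t+1})$. Then $D(\PP_0\|\PP_1)\le E[X_{t+1}^2]/2\le nP/2$. Under $\PP_0$ the last coordinate is independent of the others, so every estimate errs with probability at least $\pi_t$. By (F1),
\[
1/\pi_{t+1}\le \exp(c_0n/\pi_t),\qquad c_0=P/2+1.
\]
Put $z_t=2c_0n/\pi_t$. As $2c_0n\le z_t\le e^{z_t/2}$, we get $z_{t+1}\le 2c_0n\,e^{z_t/2}\le e^{z_t}$. Also $z_k\le e^{cn}$. Hence $1/\pi_n\le z_n\le\tow_{n-k+1}(cn)$, and $n-k=\lfloor(1-\nu)n\rfloor$. $\square$

The second lemma says that super-exponential decay requires the message to be decodable from the feedback alone. Special cases appear in \cite{MGW,AGH}.

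\begin{lemma}\label{lem:swap}
Suppose that the conditional law of $U_t$ given $(M,Y^t,U^{t-1})$ does not depend on $M$. If $k\le n$ and $I(M;U^k)\le n(R-\epsilon)$ for a fixed $\epsilon>0$, then $\pi_k\ge e^{-cn}$ for large $n$.
\end{lemma}

\textbf{Proof:} Write $X,Y,U$ for $X^k,Y^k,U^k$, and $x(m,u)$ for the input determined by $M=m$ and $U=u$. Let $\PP_*$ be the law of $(Y,U)$ when the input is held at zero. Given $M=m$, the pair $(Y,U)$ has density $\exp(\langle x,y\rangle-|x|^2/2)$ with respect to $\PP_*$, where $x=x(m,u)$. So, given $U=u$, the pair $(M,Y)$ has a density of the form $a_u(m)e^{\langle x(m,u),y\rangle}$ with respect to the product of counting measure and $\PP_*(dy|u)$.

Let $(M',X',Y')$ be a conditionally independent copy of $(M,X,Y)$ given $U$. Exchanging $Y$ and $Y'$ multiplies the joint conditional density by $e^{-Z}$, where $Z=\langle X-X',Y-Y'\rangle$. Hence, for any estimate $\hat m$,
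\[
\Pr(\hat m(Y)\ne M)=E\big[\mathbf 1\{\hat m(Y')\ne M\}\,e^{-Z}\big].
\]
Since $\hat m(Y')$ is a randomized estimate of $M$ from $U$, (F2) shows that the event on the right has probability at least $\alpha=\epsilon/(2R)$. We have $E|X-X'|^2\le2nP$ and $E|Y-Y'|^2\le2n(P+1)$, so $E|Z|\le2n(P+1)$. Jensen's inequality now gives $\pi_k\ge\alpha\exp(-2n(P+1)/\alpha)$. $\square$

\section{A Correction Scheme with Feedback}\label{sec:corr}

This section turns an exponentially reliable estimate, known at both terminals, into a tower at a vanishing cost in energy. The correction step is that of \cite{Zig,GN}. We adapt it to inexact feedback and start it from an arbitrary code.

\begin{definition}
Let $v\in\{0,\dots,G-1\}$ be known to the encoder, and let both terminals know an estimate $\hat v$ in the same set and an \emph{idle input} $z_t$. In a \emph{correction step of strength $a$}, the encoder sends
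\[
X_t=z_t+8\sqrt a\,(v-\hat v).
\]
The decoder forms an approximation $\tilde Y_t$ of $Y_t$ and replaces $\hat v$ by the point of $\{0,\dots,G-1\}$ nearest to $\hat v+(\tilde Y_t-z_t)/(8\sqrt a)$. We write $J_t$ for the resulting change in $\hat v$.
\end{definition}

\begin{lemma}\label{lem:corr}
Fix $R,\zeta,A>0$. Suppose that after $k$ channel uses both terminals hold the same estimate of $M$, which is wrong with probability at most $e^{-\zeta n}$. Suppose that, for $t>k$, we have $|\tilde Y_t-Y_t|\le A$ and the encoder learns $J_t$ before time $t+1$. Then there is a constant $L$ such that, for large $n\ge k+L$, correction steps of strength at least $1$ give probability of error at most $1/\tow_{n-k-L}(n)$, with
\begin{equation}\label{eq:energy}
\sum_{t>k}E\big[(X_t-z_t)^2+J_t^2\big]\to0\qquad (n\to\infty).
\end{equation}
\end{lemma}

\textbf{Proof:} If $\sqrt a\ge A$, a step produces the correct value whenever $|W_t|<3\sqrt a$, whatever the previous estimate. For large $a$ it therefore fails with probability at most $e^{-4a}$.

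Write $M$ and its estimate in base $G=\lceil e^{\zeta n/4}\rceil$, with $L=\lceil4R/\zeta\rceil+1$ digits. Correct each digit once, with strength $a_0=n^2$. These steps contribute $O(n^2G^2e^{-\zeta n})\to0$ to (\ref{eq:energy}). They leave an estimate in $\{0,\dots,G^L-1\}$ that is wrong with probability at most $Le^{-4a_0}\le e^{-3a_0}$.

In the remaining uses correct $M$ as a whole, with strengths $a_j=e^{a_{j-1}}$ for $j\ge1$. After step $j$ the probability of error is at most $e^{-3a_j}$, which gives the claimed bound. Step $j$ contributes
\[
O\big(a_jG^{2L}e^{-3a_{j-1}}\big)=O\big(G^{2L}e^{-2a_{j-1}}\big)
\]
to (\ref{eq:energy}). As $G^{2L}=e^{O(n)}$ and $a_{j-1}\ge n^2$, the sum over the at most $n$ steps tends to zero. $\square$

\section{Optimal Performance with Uniformly Quantized Feedback}\label{sec:q}

Let $C_b(P)=\sup\{I(X;\Phi_b(X+W)):E[X^2]\le P\}$ be the capacity of the quantized channel.

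\begin{theorem}\label{th:q}
For all $P,b>0$, the profile of link (q) is $\cR_q(\nu)=\nu\,C_b(P/\nu)$.
\end{theorem}

The threshold $C_b(P)$ is positive for every $b$, whereas \cite[Corollary 4.1]{MW} requires $4b^2<P$.

\textbf{Proof of Theorem \ref{th:q}:} The ratio $\cR_q(\nu)/\nu$ is nonincreasing, so we check the conditions of Lemma \ref{lem:reduce}.

For (a), use the first $k=\lfloor\nu n\rfloor$ symbols for a code from (F5) for the channel $X\to\Phi_b(X+W)$, with power bounded away from $P/\nu$ from below. Both terminals decode it from $U^k$. Then apply Lemma \ref{lem:corr} with $z_t=0$ and $\tilde Y_t=U_t$.

For (b), (F3) gives $I(M;U^k)\le kC_b(nP/k)\le kC_b(P/\nu)$, and Lemma \ref{lem:swap} applies. $\square$

\section{Optimal Performance with Feedback Corrupted by Bounded Noise}\label{sec:b}

\subsection{Symbol-by-symbol encoding in the backward link}

The map $f$ keeps using backward power while the forward encoder is idle. The profile therefore involves an idle input $X'$ as well as an information-bearing input $X$.

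\begin{definition}
A \emph{$\nu$-design} is a triple $(f,X,X')$ consisting of a measurable map $f$ with separated range and two real random variables. Let $\bar X$ have the law of $X$ with weight $\nu$ and that of $X'$ with weight $1-\nu$. The \emph{rate} of the design is $\nu I(X;f(X+W))$, and its \emph{costs} are $E[\bar X^2]$ and $E[f(\bar X+W)^2]$. We define $\cR_s(\nu)$ as the supremum of the rates of $\nu$-designs with costs at most $P$ and $B$.
\end{definition}

The following is our main result.

\begin{theorem}\label{th:s}
For all $P,B>0$, the profile of link (s) is $\cR_s$. In particular, the threshold is
\[
\cR_s(1)=\sup\big\{I(X;f(X+W)):\ f(\mathbb R)\text{ separated},\ E[X^2]\le P,\ E[f(X+W)^2]\le B\big\}.
\]
\end{theorem}

A code may use any map $f$, so the converse has to show that values closer together than $1$ are useless. Both directions rely on a continuity property.

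\begin{lemma}\label{lem:slack}
For each $\epsilon>0$ there is $\delta>0$, depending only on $\epsilon$, $P$ and $B$, with the following property. Every $\nu$-design with costs at most $P+\delta$ and $B+\delta$ can be replaced by one with costs strictly below $P$ and $B$, with rate smaller by at most $\epsilon$, and in which $f$, $X$ and $X'$ take finitely many values.
\end{lemma}

\textbf{Proof:} Take $\delta\le1$. The rate of a design is at most $\nu\Var(X)/2\le\Var(\bar X)/2\le(P+1)/2$. If the rate is at most $\epsilon$, use the zero design. Otherwise we make three modifications.

First, replace all values of $f$ of large modulus by a value of least modulus. Then round $X$ and $X'$ toward zero to a large and fine finite grid. By lower semicontinuity of mutual information, and continuity of $x\mapsto E[f(x+W)^2]$ for bounded $f$, we can do this so that the rate drops by at most $\epsilon/4$ and the costs are at most $P+\delta$ and $B+2\delta$. Now $\Var(\bar X)\ge\epsilon$.

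Second, replace each input, with probability $\alpha$, by the constant $\bar x=E[\bar X]$. The first cost drops by at least $\alpha\epsilon$. By concavity, the rate is multiplied by at least $1-\alpha$. Jensen's inequality gives
\[
E[\varphi(y-\bar X)]\ge\varphi(y-\bar x)\,e^{-\Var(\bar X)/2},
\]
so the second cost is multiplied by at most $1+\alpha e^{(P+1)/2}$.

Third, let $f(\bar X+W)$ have variance $V$, and let $q_0$ be a value of $f$ nearest to its mean. The squared distance from $q_0$ to the mean is at most $V$. Replace the output by $q_0$ when an independent coin, with bias $\beta$, shows heads, and then subtract the new mean. The range stays separated, and the second cost becomes at most
\[
(1-\beta)V+\beta(1-\beta)V=(1-\beta^2)V.
\]
Conditioning on the coin shows that the rate drops by at most $\beta(P+1)/2+h_2(\beta)$, where $h_2$ is the binary entropy.

Choosing $\beta$, then $\alpha$, then $\delta$ small enough gives costs strictly below $P$ and $B$, and a total loss below $\epsilon$. To remove the coin, declare heads when the fractional part of $y/\eta$ is below $\beta$. As $\eta\to0$, the integral of any integrable function over this set tends to $\beta$ times its full integral. So the finitely many transition probabilities converge to those of the randomized map. $\square$

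\textbf{Proof of Theorem \ref{th:s}:} If $\nu'<\nu$, a $\nu$-design yields a $\nu'$-design with the same $f$, $X$ and $\bar X$. Hence $\cR_s(\nu)/\nu$ is nonincreasing, and we check the conditions of Lemma \ref{lem:reduce}.

\emph{Condition (a).} By Lemma \ref{lem:slack}, there is a finitely valued $\nu$-design with rate above $R$ and costs strictly below $P$ and $B$. Let $f_{\max}=\max|f|$. For $|y|>A$, redefine
\[
f(y)=\operatorname{sgn}(y)\big(f_{\max}+2\lceil|y|-A\rceil\big),
\]
and then multiply $f$ by $1+\eta$. For large $A\ge1$ and small $\eta>0$, the strict inequalities persist. Distinct values of $f$ now differ by more than $1$, so the encoder recovers $Q_t$ from $U_t$ under every admissible noise. Moreover, $Q_t$ determines a number $\tilde Y_t$ within $A$ of $Y_t$, and $|f(y)|\le c(1+|y|)$.

In the first $k=\lfloor\nu n\rfloor$ uses, send a code from (F5) whose type tends to the law of $X$. Both terminals decode it from $Q^k$. Then apply Lemma \ref{lem:corr}, with idle inputs taken from the support of $X'$ and with type tending to its law. The $z_t$ are bounded, $f$ grows at most linearly, and $X_t-z_t$ is either zero or at least $1$ in modulus. Therefore
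\[
E[X_t^2]\le z_t^2+cE[(X_t-z_t)^2],\qquad E[Q_t^2]\le E[f(z_t+W)^2]+cE[(X_t-z_t)^2].
\]
By (\ref{eq:energy}), both power constraints hold for large $n$.

\emph{Condition (b).} Let $3\epsilon=R-\cR_s(\nu)$, and take $\delta$ from Lemma \ref{lem:slack}. Fix an integer $J>3$ so large that, with $\eta=1/J$,
\begin{equation}\label{eq:J}
B':=B+\frac\eta2\Big(\ln\big(2\pi e(J^2B+\tfrac1{12})\big)+P\Big)\le(1-3\eta)^2(B+\delta).
\end{equation}
Consider any code, with backward map $f$. We thin out the range of $f$ to a separated set, and show that the backward noise can hide the difference at an exponential price.

\emph{Step 1: thinning the range.} Let $[q]$ denote rounding toward zero to the grid $\eta\mathbb Z$. For $a\in\eta\mathbb Z$ define
\[
\mathcal A_a=\{y:[f(y)]=a\},\qquad \ell(a)=\ln\frac1{\gamma(\mathcal A_a)},\qquad w(a)=a^2+\eta\,\ell(a).
\]
Discard the points with $\gamma(\mathcal A_a)=0$, which almost surely never occur. List the others in order of nondecreasing $w$; this is possible because each sublevel set of $w$ is finite. Going through the list, select a point if it is farther than $1-3\eta$ from all previously selected points. Put $g(a)=a$ if $a$ is selected. Otherwise let $g(a)$ be a previously selected point within $1-3\eta$ of $a$. Then
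\[
w(g(a))\le w(a),\qquad |g(a)-a|\le1-3\eta .
\]
Let $u(a)$ be a grid point nearest to $(a+g(a))/2$. It is within $1/2-\eta$ of both $a$ and $g(a)$, so
\begin{equation}\label{eq:both}
|u(a)-f(y)|\le1/2\qquad\text{for all }y\in\mathcal A_a\cup\mathcal A_{g(a)}.
\end{equation}

\emph{Step 2: the thinned symbols do not determine the message.} Run the code with the noise that produces $U_t=u([Q_t])$, which is admissible by (\ref{eq:both}). Put $K_t=g([Q_t])$. Let $X$, $X'$ and $\bar X$ have the average law of the inputs over $t\le k$, over $t>k$, and over all $t$, respectively. (If $k=n$, then $X'$ is irrelevant.) Set $\bar A=[f(\bar X+W)]$ and $\bar K=g(\bar A)$.

The power constraints give $E[\bar A^2]\le B$ and $E[\bar X^2]\le P$. Now $E[\ell(\bar A)]$ equals $H(\bar A)$ plus the divergence of the law of $\bar A$ from that of $[f(W)]$. This divergence is at most $E[\bar X^2]/2$, by data processing and convexity. Applying (F4) to $J\bar A$ gives $E[w(\bar K)]\le E[w(\bar A)]\le B'$. Both terms of $w$ are nonnegative, so
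\begin{equation}\label{eq:K}
E[\bar K^2]\le B',\qquad E[\ell(\bar K)]\le JB'.
\end{equation}
The map $g([f])/(1-3\eta)$ has separated range. By (\ref{eq:J}) and (\ref{eq:K}), it forms with $X$ and $X'$ a $(k/n)$-design with costs at most $P$ and $B+\delta$. By (F3), Lemma \ref{lem:slack}, and $k/n\ge\nu$, for large $n$ we have
\begin{equation}\label{eq:MK}
I(M;K^k)\le n\big(\cR_s(k/n)+\epsilon\big)\le \frac k\nu\cR_s(\nu)+n\epsilon\le n(R-\epsilon).
\end{equation}

\emph{Step 3: change of measure.} In the system of Step 2, draw $Y'_t$ from $\gamma$ conditioned on $\mathcal A_{K_t}$, using fresh randomness at each time. Let $\PP_0$ be the law of $(M,Y'^k,U^k)$. By (\ref{eq:MK}) and (F2), every estimate of $M$ from $Y'^k$ errs with probability at least $\epsilon/(2R)$.

Next consider a second admissible noise, under which $U_t$ is uniform on the grid points within $1/2$ of $Q_t$. There are at most $J+1$ such points. Let $\PP_1$ be the law of $(M,Y^k,U^k)$ under this noise.

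Under either law, the conditional law of the $t$th pair $(y,u)$, given the message and the earlier pairs, depends only on the input $x$. The input is the same function of the message and the earlier feedback in both cases. Take densities with respect to the product of $\gamma$ and counting measure. At the point $(Y'_t,U_t)$, the density under $\PP_0$ is at most $e^{\ell(K_t)}$. By (\ref{eq:both}), the density under $\PP_1$ is at least $\exp(X_tY'_t-X_t^2/2)/(J+1)$.

Since $\int e^{y^2/4}d\gamma=\sqrt2$, Jensen's inequality gives $E[Y_t'^2\,|\,K_t]\le4\ell(K_t)+2\ln2$. Using $-xy\le(x^2+y^2)/2$ and (\ref{eq:K}), we obtain
\[
D(\PP_0\|\PP_1)\le\sum_{t\le k}E\big[3\ell(K_t)+X_t^2+\ln(2J+2)\big]\le n\big(3JB'+P+\ln(2J+2)\big).
\]
By (F1), $\pi_k\ge e^{-cn}$ under the second noise. $\square$

\subsection{The gap to capacity}

\begin{theorem}\label{th:gap}
For all $P,B>0$ we have $0<\cR_s(1)<C(P)$. If $B>1/4$ and $\Delta=\sqrt{P+1}/(\sqrt B-\frac12)$, then
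\begin{equation}\label{eq:closed}
\cR_s(1)\ge\frac12\ln\Big(1+\frac P{1+\Delta^2/12}\Big)\ge C(P)-\frac P{24(\sqrt B-\frac12)^2}.
\end{equation}
For fixed $P$,
\begin{equation}\label{eq:gap}
\lim_{B\to\infty}B\,\big(C(P)-\cR_s(1)\big)=P/24.
\end{equation}
\end{theorem}

The proof combines dithering \cite{GS} with a high-resolution argument in the manner of \cite{GP}.

\textbf{Proof of Theorem \ref{th:gap}:} For positivity, let $X=\pm\sqrt P$ with equal probabilities and let $f$ be the indicator of $(a,\infty)$ with $a$ large. The inequality $\cR_s(1)<C(P)$ will follow from (\ref{eq:gap}), because $\cR_s(1)$ is nondecreasing in $B$. Write $Y=X+W$.

For (\ref{eq:closed}), take $X\sim\mathcal N(0,P)$ and let $f_a(y)$ be the point of $a+\mathbb Z$ nearest to $y/\Delta$. By the triangle inequality, $E[f_a(Y)^2]\le B$ for every $a$. If $a$ is uniform on $[0,1)$, then $\Delta f_a(Y)=Y+V$, with $V$ independent of $(X,W)$ and of variance $\Delta^2/12$. So the average of $I(X;f_a(Y))$ over $a$ is at least $I(X;Y+V)$. For a Gaussian input, Gaussian noise is the worst of a given variance, which proves the first inequality. The second follows from $\ln(1+x)\le x$.

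It remains to bound the gap from below. For each $B$ take a design within $B^{-2}$ of optimal, and put $K=f(Y)$. Limits below are as $B\to\infty$. We have
\[
C(P)-I(X;K)\ge D\big(P_Y\|\mathcal N(0,P+1)\big)+E[Z(Y)],\qquad Z(y)=D\big(P_{X|Y=y}\|P_{X|K=f(y)}\big),
\]
because $E[Z(Y)]=I(X;Y)-I(X;K)$. By (\ref{eq:closed}), both terms on the right are $O(1/B)$. So $Y$ converges in law to $\mathcal N(0,P+1)$, and $X$ to $\mathcal N(0,P)$. Hence the density $p_Y(y)=E[\varphi(y-X)]$ and its first two derivatives converge locally uniformly. With $m(y)=E[X|Y=y]$, it follows that
\[
m'(y)=\Var(X|Y=y)=1+(\ln p_Y)''(y)\to v:=P/(P+1)
\]
locally uniformly.

Fix $T$ and let $\mathcal G=\{y:|y|\le T,\ Z(y)\le B^{-1/2}\}$. By Markov's inequality, $\Pr(|Y|\le T,\,Y\notin\mathcal G)\to0$. Take $y,\tilde y$ in the same cell $\mathcal G_\kappa=\mathcal G\cap\{f=\kappa\}$. Let $\mu,\tilde\mu$ be the corresponding posterior laws of $X$, let $\bar\mu$ be their average, and write $d\mu/d\bar\mu=1+u$. With $d=(m(y)-m(\tilde y))/2=\int ux\,d\bar\mu$,
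\[
Z(y)+Z(\tilde y)\ge D(\mu\|\bar\mu)+D(\tilde\mu\|\bar\mu)\ge\int u^2d\bar\mu\ge\frac{d^2}{(m'(y)+m'(\tilde y))/2+d^2}.
\]
The second step uses $(1+u)\ln(1+u)+(1-u)\ln(1-u)\ge u^2$. The third is the Cauchy-Schwarz inequality, the denominator being the variance of $\bar\mu$. The left side is at most $2B^{-1/2}$, so $d\to0$. Uniformly over cells, therefore,
\[
Z(y)+Z(\tilde y)\ge(1-o(1))\,v\,(y-\tilde y)^2/4 .
\]
In particular, the cells have vanishing diameter, and $p_Y$ is constant on each up to a factor $1+o(1)$. Also, $\{y\in\mathcal G_\kappa:Z(y)\le z\}$ has Lebesgue measure at most $(1+o(1))\sqrt{8z/v}$. If $\lambda_\kappa$ is the measure of $\mathcal G_\kappa$, integration over level sets shows that the mean of $Z$ on this cell is at least $(1-o(1))v\lambda_\kappa^2/24$.

Condition on $Y\in\mathcal G$, and mark conditioned quantities by a subscript $\mathcal G$. A density on a set of measure $\lambda$ has differential entropy at most $\ln\lambda$. Thus, by Jensen's inequality,
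\[
E_{\mathcal G}[\lambda_K^2]\ge\exp\big(2h_{\mathcal G}(Y|K)\big)=\exp\big(2h_{\mathcal G}(Y)-2H_{\mathcal G}(K)\big).
\]
Let $g_T$ be the probability that $\mathcal N(0,P+1)$ gives to $[-T,T]$, and $h_T$ the differential entropy of that law conditioned on $[-T,T]$. Then $\Pr(Y\in\mathcal G)\to g_T$ and $h_{\mathcal G}(Y)\to h_T$. By (F4), $e^{2H_{\mathcal G}(K)}\le(1+o(1))2\pi eB/g_T$. Consequently,
\[
\liminf B\,E[Z(Y)]\ge\frac v{24}\cdot\frac{g_T^2e^{2h_T}}{2\pi e}.
\]
As $T\to\infty$, the right side tends to $v(P+1)/24=P/24$. $\square$

\begin{remark}\label{rem:unif}
The gap (\ref{eq:gap}) persists for codes that only need to work when the $S_t$ are independent, uniform on $[-\frac12,\frac12]$, and independent of everything else. In that case the fractional part $a$ of $U=f(Y)+S$ is independent of $(X,Y)$. Given $a$, the variable $U$ is a function of $Y$ with range in $a+\mathbb Z$, and its second moment $B_a$ averages to at most $B+\frac1{12}$. By (\ref{eq:gap}) and monotonicity, for each $\delta>0$ there is $B_1$ such that the gap at any backward power $B_a$ is at least $(1-\delta)P/(24(B_a+B_1))$. Jensen's inequality then gives $I(X;U)\le C(P)-(1-o(1))P/(24B)$. By (F3) and Lemma \ref{lem:swap}, the decay is at best exponential above this rate.
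\end{remark}

\subsection{Encoding with memory in the backward link}

Put $\theta(\lambda)=\sum_{j\in\mathbb Z}e^{-\lambda j^2}$. The maximum entropy $H_{\mathbb Z}(B)$ is attained by a discrete Gaussian law, and
\[
H_{\mathbb Z}(B)=\min_{\lambda>0}\big(\ln\theta(\lambda)+\lambda B\big).
\]

\begin{theorem}\label{th:m}
For all $P,B>0$, the profile of link (m) is
\[
\cR_m(\nu)=\nu\min\{C(P/\nu),H_{\mathbb Z}(B/\nu)\}.
\]
\end{theorem}

Thus doubly exponential decay is possible at all rates below capacity if and only if $H_{\mathbb Z}(B)\ge C(P)$. The example in the Introduction uses the law $(0.15,0.7,0.15)$ on $\{-1,0,1\}$, whose entropy exceeds $0.818$.

\textbf{Proof of Theorem \ref{th:m}:} The ratio $\cR_m(\nu)/\nu$ is nonincreasing, and we use Lemma \ref{lem:reduce}.

\emph{Condition (a).} We pipeline the two links, as in \cite{MGW}. Choose an integer $s$ and a number $r$ with
\[
R(s+1)/(\nu s)<r<\cR_m(\nu)/\nu .
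\]
Put $\ell=\lfloor\nu n/(s+1)\rfloor$, and split the message into $s$ pieces with at most $e^{\ell r}$ values each. In the $i$th block of $\ell$ uses, the encoder sends piece $i$ with a code from (F5), of power bounded away from $P/\nu$ from below. In block $i+1$, the decoder returns its estimate of that piece.

For the return, take a finitely supported law on $\mathbb Z$ with entropy above $r$ and second moment below $B/\nu$. For large $\ell$, there are more than $e^{\ell r}$ words of an approximating type. Multiplied by $1+\eta$ with $\eta>0$ small, they are received without error and still leave slack in the power constraint. After $(s+1)\ell\le\nu n$ uses, apply Lemma \ref{lem:corr} with $z_t=0$, $\tilde Y_t=Y_t$ and $Q_t=2J_t$. By (\ref{eq:energy}), both constraints hold for large $n$.

\emph{Condition (b).} If $R>\nu C(P/\nu)$, take $S_t=0$ and apply (F3) and (F2) to $Y^k$. Otherwise there is $\lambda>0$ with $\nu\ln\theta(\lambda)+\lambda B<R$. We build a noise from a weighted covering of the line by unit intervals, in the spirit of Shannon's fractional bound on zero-error capacity \cite{Shannon}.

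Call $\sum_{x\in\Lambda}e^{-\lambda x^2}$ the weight of a separated set $\Lambda$. We claim that it is at most $\theta(\lambda)$. Let $a$ be the least nonnegative element of $\Lambda\cup\{1\}$. Counting outwards from $j=0$, the $j$th nonnegative element of $\Lambda$ is at least $a+j$, and the $j$th negative element is at most $a-1-j\le0$. By Poisson summation, the weight is at most
\[
\sum_{j\in\mathbb Z}e^{-\lambda(a+j)^2}=\sqrt{\pi/\lambda}\sum_{i\in\mathbb Z}e^{-\pi^2i^2/\lambda}\cos(2\pi ia)\le\theta(\lambda).
\]

Let $F(u)$ be the supremum of the weights of separated subsets of $(-\infty,u-\frac12]$. Then $F$ is nondecreasing and $0\le F\le\theta(\lambda)$. Adjoining $q$ to a subset of $(-\infty,q-1]$ shows that $F(q+\frac12)\ge F(q-\frac12)+e^{-\lambda q^2}$. So the Stieltjes measure $\mu$ of $F$ satisfies
\[
\mu(\mathbb R)\le\theta(\lambda),\qquad \mu\big([q-\tfrac12,q+\tfrac12]\big)\ge e^{-\lambda q^2}\quad\text{for all }q.
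\]
Let the noise draw $U_t$ from $\mu$ conditioned on $[Q_t-\frac12,Q_t+\frac12]$. Comparing this conditional law with $\mu/\mu(\mathbb R)$ gives $I(Q_t;U_t)\le\ln\theta(\lambda)+\lambda E[Q_t^2]$. Since $(M,U^{t-1})\to Q_t\to U_t$ is a Markov chain,
\[
I(M;U^k)\le\sum_{t\le k}I(Q_t;U_t)\le k\ln\theta(\lambda)+\lambda nB .
\]
Lemma \ref{lem:swap} completes the proof. $\square$

\subsection{A linear scheme for arbitrary white noise}

The theorem of \cite{MW} also gives exponential decay for non-Gaussian white noise, with a very simple scheme. That part too can be improved, provided that the symbol-by-symbol backward encoder may toss private coins. We keep the recursion of \cite{MW} and make the rounding unbiased.

\begin{proposition}\label{prop:lin}
Let the $W_t$ be uncorrelated, with zero mean and unit variance, and independent of $M$. Let $B>1/4$ and
\[
R<\bar r<\varrho^*:=C(P)-\tfrac12\ln\Big(1+\frac P{4B}\Big).
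\]
There is a linear scheme with randomized symbol-by-symbol backward encoding such that $E[X_t^2]\le P$ and $E[Q_t^2]\le B$ for all $t$, and whose probability of error is at most $4N^2e^{-2\bar rn}$. For Gaussian $W^n$, it is at most $\exp(-c\,e^{2(\bar r-R)n})$ for large $n$. Moreover, $\varrho^*>\varrho$.
\end{proposition}

\textbf{Proof:} Let $\Delta_0^2=4(P+1)/(4B-1)$, so that $(e^{2\varrho^*}-1)(1+\Delta_0^2/4)=P$. With $\rho=e^{\bar r}$, choose $\Delta>\Delta_0$ and $\eta>0$ such that
\[
(\rho^2-1)(1+\Delta^2/4)\le P,\qquad(1+\eta)^2\big((P+1)/\Delta^2+\tfrac14\big)\le B .
\]
The decoder rounds $Y_t$ at random to one of its two neighbors in $\Delta\mathbb Z$, with conditional mean $Y_t$. Call the result $\tilde Y_t=Y_t+V_t$. It sends $Q_t=(1+\eta)\tilde Y_t/\Delta$, which the encoder recovers exactly. The encoder uses $X_1=\sqrt P\,M/N$ and
\[
X_{t+1}=\rho X_t-(\rho-\rho^{-1})\tilde Y_t=\rho^{-1}X_t-(\rho-\rho^{-1})(W_t+V_t).
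\]
Given $(M,W^n,V^{t-1})$, the variable $V_t$ has mean zero and variance at most $\Delta^2/4$. Hence $E[X_tW_t]=E[X_tV_t]=E[W_tV_t]=0$. Induction gives $E[X_t^2]\le P$ for $t\le n+1$, and then $E[Q_t^2]\le B$.

The decoder computes $(\rho-\rho^{-1})\sum_{t\le n}\rho^{-t}\tilde Y_t=X_1-\rho^{-n}X_{n+1}$. It errs only if $|X_{n+1}|\ge\rho^n\sqrt P/(2N)$, so Chebyshev's inequality gives the first bound. In the Gaussian case, $X_{n+1}$ is a Gaussian variable of variance at most $\rho^2-1$ plus a term bounded by $\sqrt P+(\rho+1)\Delta$. This gives the second bound.

Finally, $\varrho^*>0$. If $\varrho>0$, then (\ref{eq:MW}) gives $(e^{2\varrho}-1)(1+\Gamma)^2<P$. As $\Delta_0/2\le\Gamma$, it follows that $\varrho<\varrho^*$. $\square$

\subsection{Further comments on rate-limited feedback}

The schemes above occasionally send large backward symbols. Towers of linear height do not require this. In the model of \cite{MGW}, the feedback $U_t=f_t(Y^t)$ is noiseless and takes values in finite sets $\mathcal U_t$ with $\prod_t|\mathcal U_t|\le e^{nR_{FB}}$.

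\begin{theorem}\label{th:rl}
In this model, if $R<\min\{C(P),R_{FB}\}$, then for some $\tau>0$ and all large $n$ there is a code with probability of error at most $1/\tow_{\lceil\tau n\rceil}(n)$.
\end{theorem}

The error exponents of all orders are therefore infinite as soon as $R_{FB}>R$. This disproves, for every $L\ge2$, the conjecture at the end of \cite[Section IV]{MGW}. The proof combines increasing amplitudes with the rubber method of Ahlswede, Deppe and Lebedev \cite{ADL}.

\textbf{Proof of Theorem \ref{th:rl}:} Choose $P'<P$, $r<\min\{C(P'),R_{FB}\}$ and $\beta>0$ with $(1-4\beta)r>R$. Fix a large $\ell$ such that $G=\lceil e^{\ell r}\rceil$ satisfies $G+1\le e^{\ell R_{FB}}$, and such that there is a code of length $\ell$ with the following properties. It has $G+1$ distinct nonzero words of energy at most $\ell P'$, and its maximal error under nearest-neighbor decoding is at most $\beta/2$. The words stand for $G$ data symbols and one symbol ``erase''.

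There are $k=\lfloor n/\ell\rfloor$ rounds. In each, one symbol is sent and the decoded symbol is fed back. Put $h=\lceil\beta k\rceil$. For large $n$ the message can be written as $k-4h$ data symbols, which we pad with a fixed data symbol. The decoder keeps a string. It appends each decoded data symbol, and on ``erase'' it deletes the last symbol, if there is one. The encoder sends the next message symbol if the string is a prefix of the padded message, and ``erase'' otherwise.

Consider the length of the longest correct prefix of the string minus the length of the remainder. It rises by $1$ in a correctly decoded round, and falls by at most $1$ in a wrong round. So the message is recovered if at most $2h$ rounds are wrong.

After $w$ wrong rounds, the encoder is at level $j=\max\{0,w-h+1\}$ and multiplies its word by $d_j$. Here $d_0=1$ and $d_j=\kappa\sqrt{a_j}$ for $j\ge1$, with $a_j=\tow_{j-1}(n)$ and $\kappa$ a large constant. The decoder finds the nearest word among all levels $0,\dots,k$. The ratios $d_{j+1}/d_j$ tend to infinity uniformly in $j$. Hence a word of level $j\ge1$ is at distance at least $c\,d_j$ from every other word, with $c$ depending only on the base code. For large $\kappa$ and $n$, a round at level $j\ge1$ is wrong with conditional probability at most $e^{-3a_j}$, and a round at level $0$ with conditional probability at most $3\beta/4$.

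By the Azuma-Hoeffding inequality, level $1$ is reached with probability at most $e^{-\beta^2k/8}$. For $j\ge1$, level $j+1$ is reached with probability at most $ke^{-3a_j}$. The expected energy is thus at most
\[
nP'+nP'\kappa^2\Big(ne^{-\beta^2k/8}+k\sum_{j\ge1}e^{-2a_j}\Big)=nP'+o(1).
\]
A decoding error requires a wrong round at level $h+1$. This has probability at most $ke^{-3a_{h+1}}\le1/\tow_h(n)$, and $h$ is linear in $n$. $\square$

\section{Conclusions}\label{sec:con}

For the Gaussian channel with quantized feedback or bounded backward noise, we found the exact threshold between exponential and super-exponential decay of the probability of error, and the optimal trade-off between rate and tower height. Under bounded noise, symbol-by-symbol encoding never reaches capacity with super-exponential decay, and its gap is asymptotic to $P/(24B)$. Encoding with memory reaches capacity exactly when $H_{\mathbb Z}(B)\ge C(P)$.

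Two questions remain open. The converses in Theorems \ref{th:s} and \ref{th:m} use backward noise that depends on the backward input. For a single prescribed noise law, independent of the input, the threshold may be larger, and Remark \ref{rem:unif} settles only the asymptotic gap for uniform noise. For non-Gaussian white forward noise, we have no converse to match Proposition \ref{prop:lin}.

\end{document}
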